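\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\def\re{{\mathbb R}}
\def\ve{\varepsilon}

\begin{document}
\title[The category bound for the Yamabe equation]{A short proof of the
Lusternik-Schnirelmann bound for the Yamabe equation on products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a closed Riemannian manifold and let $(N,h)$ have constant
positive scalar curvature. We give a short proof of Petean's theorem that, for
small $\delta$, the Yamabe equation of $g+\delta h$ has $Cat(M)+1$ solutions,
$Cat(M)$ of them with nearly minimal energy among functions on $M$. The lower
bound for the energy and the concentration of low energy functions both follow
from one inequality, proved with a partition of unity and H\"older's
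inequality. No solution of the limiting equation on $\re^n$ is used.
\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold $(W,G)$ of dimension $k\geq 3$, with scalar curvature
${\bf s}_G$, put $a=\frac{4(k-1)}{k-2}$ and $p=\frac{2k}{k-2}$. The metrics of
constant scalar curvature $\lambda$ in the conformal class of $G$ are the
metrics $f^{p-2}G$, where $f$ is a positive solution of the {\it Yamabe
equation}
\begin{equation}
-a\Delta_G f+{\bf s}_G f=\lambda f^{p-1}.
\end{equation}
When $W$ is closed a solution always exists, and for $\lambda\leq 0$ it is
unique up to a constant factor. For $\lambda>0$ there can be many, as shown by
the round sphere and by the examples of Daniel Pollack \cite{Pollack} and Simon
Brendle \cite{Brendle}.

Products $(M^n\times N^m,g+\delta h)$ with $\delta$ small are another source of
examples. If both factors have constant scalar curvature one can use
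bifurcation theory, as was done by Qinian Jin, YanYan Li and Haoyuan Xu
\cite{JLX} on the sphere and by Levi Lopes de Lima, Paolo Piccione and Michela
Zedda \cite{LPZ} on general products. For an arbitrary metric $g$, Jimmy Petean
\cite{Petean} proved the following theorem. The aim of this article is to give a
simpler proof of it.

\begin{Theorem}\label{main}
Suppose that $(M,g)$ is a closed Riemannian manifold and that the scalar
curvature of $(N,h)$ is a positive constant. Then for all sufficiently small
$\delta>0$ the Yamabe equation of $(M\times N,g+\delta h)$ has at least
$Cat(M)+1$ positive solutions, no two of them proportional.
\end{Theorem}

Here $Cat(X)$ is the Lusternik-Schnirelmann category: the least number of closed
sets, each contractible in $X$, which cover $X$. For manifolds, open sets give
the same number. For instance, one gets four solutions when $M$ is a torus of
dimension two. We take $M$ connected and of dimension $n\geq1$. (If $M$ has
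several components, solutions can be chosen independently on each of them, and
Theorem \ref{main} follows from the connected case.)

From now on $k=n+m$. For a function on $M$, and $\lambda=1$, the Yamabe equation
of $g+\delta h$ reads
\begin{equation}\label{eq}
-a\Delta_g u+({\bf s}_g+\delta^{-1}{\bf s}_h)u=u^{p-1}.
\end{equation}
Since $k>n$, the exponent $p>2$ is subcritical on $M$. By the {\it energy} of $u$
we mean
$$E_\delta(u)=\frac{\int_M a|\nabla u|^2+({\bf s}_g+\delta^{-1}{\bf s}_h)u^2\,dv_g}
{\left(\int_M|u|^p\,dv_g\right)^{2/p}},$$
which for closed $N$ is a constant multiple of the Yamabe functional. Thus
Theorem \ref{main} is contained in:

\begin{Theorem}\label{second}
Given ${\bf s}_h>0$ and $\sigma>1$, there is $\delta_0>0$ such that for
$0<\delta<\delta_0$ equation \eqref{eq} has at least $Cat(M)+1$ positive
solutions. At least $Cat(M)$ of them satisfy
$E_\delta(u)<\sigma\inf_{H^1(M)-\{0\}}E_\delta$.
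\end{Theorem}

Like \cite{Petean}, we follow the method of Vieri Benci and Giovanna Cerami
\cite{BC}, which Benci, Claudio Bonanno and Anna Maria Micheletti \cite{BBM}
carried over to manifolds: $M$ is mapped into a set of low energy functions, and
recovered from it by a center of mass. The difficult step is to show that all
low energy functions concentrate. In \cite{Petean} this is done by finding some
mass in a ball of radius of order $\sqrt\delta$, cutting the function along a
suitable annulus, and reaching a contradiction from an estimate for the energy
of the two pieces. That proof also uses the ground state on $\re^n$, two
theorems of Kazuo Akutagawa, Luis Florit and Petean \cite{AFP} to identify the
limit of the least energy, and an extension of the Riemannian center of mass.
Jorge D\'avila and Isidro Munive \cite{DM} later obtained the $Cat(M)$ low energy
solutions by a Lyapunov-Schmidt reduction, which rests on the nondegeneracy of
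the ground state.

We need none of these steps. The analysis is reduced to Proposition \ref{key},
whose proof combines two known devices. One is localization by a partition of
unity with $\sum\chi_j^2=1$, the IMS formula \cite[Chapter 3]{CFKS}. It is used in
\cite{AFP} to bound the least energy from below, and similar partitions are
applied to other Sobolev quotients in \cite{FR,DN}. The other is the estimate of
$\int|u|^p$ by the $H^1$ norm and the largest local mass, which goes back to
Pierre-Louis Lions \cite[Lemma I.1]{Lions}. It appears in
\cite[Proposition 3.6]{Petean} with a constant that is not sharp. Our observation
is that, on balls of fixed radius, the first device gives this estimate with the
{\it sharp} constant. It then places almost all of the mass in one ball, and not
just some of it.

Section 2 describes the variational setting and reduces Theorem \ref{second} to
the existence of two maps. Section 3 proves the inequality, and Sections 4 and 5
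construct the maps.

\section{Preliminaries}

\subsection{The limiting constant on $\re^n$}

For $w\in H^1(\re^n)-\{0\}$ let
$$R(w)=\frac{\int_{\re^n}|\nabla w|^2+w^2\,dz}{\left(\int_{\re^n}|w|^p\,dz\right)^{2/p}},
\qquad \Lambda=\inf R .$$
The Sobolev inequality says that $\Lambda>0$. We do not need to know whether the
infimum is attained.

\begin{Lemma}\label{radial}
For any $\theta>1$ there is a radial function $w\in C_c^\infty(\re^n)$,
nonnegative and not identically zero, with $R(w)<\theta\Lambda$.
\end{Lemma}

\begin{proof}
By density there is $v\in C_c^\infty(\re^n)$ with $R(v)<\theta\Lambda$. Replace
$|v|$ by its symmetric decreasing rearrangement, which has compact support. This
preserves the $L^2$ and $L^p$ norms and, by the P\'olya-Szeg\H{o} inequality
\cite[Lemma 7.17]{LL}, does not increase the Dirichlet integral. Then mollify
with a nonnegative radial kernel of small support.
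\end{proof}

\subsection{The setting on $M$ and the plan of the proof}

Put $\ve^2=a\delta/{\bf s}_h$ and $V=1+\ve^2{\bf s}_g/a$. We always take $\ve$ so
small that $V\geq1/2$. Norms $\|\cdot\|_p$ on $M$ will refer to the measure
$d\mu=\ve^{-n}dv_g$. Let
$$Q(u)=\int_M\ve^2|\nabla u|^2+Vu^2\,d\mu,\qquad
R_\ve(u)=\frac{Q(u)}{\|u\|_p^2}.$$
Then $R_\ve$ is a positive constant multiple of $E_\delta$. We give $H^1(M)$ the
scalar product with $\langle u,u\rangle=Q(u)$, and we restrict $Q$ to
$$S=\Big\{u\in H^1(M):\int_M(u^+)^p\,d\mu=1\Big\},\qquad u^+=\max\{u,0\}.$$
Since $p>2$, this is a regular level set of a $C^2$ function on $H^1(M)$.

\begin{Lemma}\label{PS}
$Q|_S$ satisfies the Palais-Smale condition. Each of its critical points has a
multiple which is a smooth positive solution of \eqref{eq}, and different
critical points give different solutions.
\end{Lemma}

\begin{proof}
A normal vector $\nu(u)$ to $S$ at $u$ is defined by
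$\langle\nu(u),\phi\rangle=\int_M(u^+)^{p-1}\phi\,d\mu$. So the gradient of $Q|_S$
at $u$ is $2(u-t\nu(u))$ for some $t\in\re$. Suppose that $Q(u_j)$ is bounded and
$u_j-t_j\nu(u_j)\to0$. Pairing with $u_j$ gives $t_j=Q(u_j)+o(1)$. Along a
subsequence $t_j$ converges and, as $p$ is subcritical, $u_j$ converges in $L^p$.
Then $\nu(u_j)$ converges in $H^1$, and hence so does $u_j$.

At a critical point $u=Q(u)\nu(u)$, that is,
$-\ve^2\Delta_gu+Vu=Q(u)(u^+)^{p-1}$. Pairing with $\min\{u,0\}$ shows that
$u\geq0$. By subcritical elliptic regularity and the strong maximum principle,
$u$ is smooth and positive. Multiplying \eqref{eq} by $\ve^2/a$ we see that it is
solved by $(aQ(u)/\ve^2)^{1/(p-2)}u$. Finally, a ray from the origin meets $S$ at
most once.
\end{proof}

We will use two classical facts of critical point theory (see \cite{Palais},
\cite[Chapter 5]{Willem} and \cite[Chapter I]{Chang}):

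\medskip

{\it Let $X$ be a regular level set of a $C^2$ function on a Hilbert space. Let
$f:X\to\re$ be $C^2$, bounded below and satisfy the Palais-Smale condition. Put
$X^d=\{f\leq d\}$, and let $d$ be a regular value of $f$.

{\rm (a)} $X^d$ contains at least $Cat(X^d)$ critical points of $f$.

{\rm (b)} If $d'>d$ and $f$ has no critical value in $[d,d']$, then $X^d$ is a
deformation retract of $X^{d'}$.}

\medskip

For $\theta>1$ let $\Sigma=\Sigma_{\ve,\theta}=\{u\in S:Q(u)<\theta^2\Lambda\}$.
In Sections 3--5 we prove:

\begin{Theorem}\label{maps}
Let $\theta>1$ be close enough to $1$. Then for all small $\ve$ we have
$\inf R_\ve\geq\theta^{-2}\Lambda$, and there are continuous maps
${\bf i}:M\to\Sigma$ and ${\bf c}:\Sigma\to M$ such that each ${\bf i}(x)$ is a
nonnegative function and ${\bf c}\circ{\bf i}$ is homotopic to the identity.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{second}, assuming Theorem \ref{maps}]
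Choose $\theta$ as above with $\theta^4<\sigma$. A positive function $u\in\Sigma$
has $R_\ve(u)<\theta^2\Lambda<\sigma\inf R_\ve$. So by Lemma \ref{PS} it is enough
to find $Cat(M)+1$ critical points of $Q|_S$, with $Cat(M)$ of them in $\Sigma$.
We may assume that $\Sigma$ contains only finitely many. Then there is a regular
value $d$ with $\max_M Q\circ{\bf i}<d<\theta^2\Lambda$, and
${\bf i}(M)\subset S^d\subset\Sigma$, where $S^d=\{u\in S:Q(u)\leq d\}$.

If $A$ is closed and contractible in $S^d$, then ${\bf i}^{-1}(A)$ is closed, and
it is contractible in $M$ because ${\bf c}\circ{\bf i}$ is homotopic to the
identity. Hence $Cat(S^d)\geq Cat(M)$, and (a) gives $Cat(M)$ critical points in
$S^d$.

Suppose that there is no critical point outside $S^d$. The formula
$$F(x,t)=\frac{(1-t)\,{\bf i}(x)+t}{\|(1-t)\,{\bf i}(x)+t\|_p}$$
defines a homotopy in $S$ from ${\bf i}$ to a constant map. Its image is compact,
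so it lies in some $S^{d'}$ with $d'>d$. By (b) there is a retraction
$P:S^{d'}\to S^d$. Then ${\bf c}\circ P\circ F$ is a homotopy from
${\bf c}\circ{\bf i}$ to a constant map, and $M$ is contractible. This is
impossible, since $H_n(M;{\mathbb Z}_2)\neq0$.
\end{proof}

\subsection{Comparison of $R_\ve$ with $R$}

Let $r$ be less than the injectivity radius of $M$. For $x\in M$, identify $T_xM$
isometrically with $\re^n$. The formula
$$w_x(\exp_x(\ve z))=w(z),\qquad |z|<r/\ve,$$
gives a bijection $w\mapsto w_x$ from the $H^1$ functions on $\re^n$ supported in
the open ball $B(0,r/\ve)$ to the $H^1$ functions on $M$ supported in the open
geodesic ball $B(x,r)$.

\begin{Lemma}\label{compare}
For any $\theta>1$ there is $r_\theta>0$ such that, if $r,\ve\leq r_\theta$, then
for all $x\in M$ and all $w\neq0$ as above
$$\theta^{-1}R(w)\leq R_\ve(w_x)\leq\theta R(w).$$
\end{Lemma}

\begin{proof}
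In normal coordinates on $B(x,r)$ we have $g_{ij}=\delta_{ij}+O(r^2)$, uniformly
in $x$. So in the variable $z$ we have
$\ve^2|\nabla w_x|^2=(1+O(r^2))|\nabla w|^2$ and $d\mu=(1+O(r^2))\,dz$. Since
$V=1+O(\ve^2)$, it follows that $R_\ve(w_x)=(1+O(r^2+\ve^2))R(w)$, with constants
independent of $x$ and $w$.
\end{proof}

\section{Concentration in $\Sigma$}

Let $C_r(v)=\max_{x\in M}\int_{B(x,r)}|v|^p\,d\mu$, and note that
$\frac2p+\frac2k=1$.

\begin{Proposition}\label{key}
Fix $\theta>1$ and $r>0$. If $\ve$ is small enough, then every $v\in H^1(M)$
satisfies
$$\Lambda\int_M|v|^p\,d\mu\ \leq\ \theta^2\,Q(v)\,C_r(v)^{2/k}.$$
\end{Proposition}

\begin{proof}
Decreasing $r$ makes the inequality stronger, so we may assume that
$r,\ve\leq r_\theta$. Fix finitely many smooth functions $\chi_j$, independent of
$\ve$, with $\sum\chi_j^2=1$ and with $\chi_j$ supported in a ball $B_j$ of radius
$r$. (Take a partition of unity $\varphi_j$ subordinate to a finite cover by such
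balls and divide by $(\sum\varphi_j^2)^{1/2}$.) H\"older's inequality and Lemma
\ref{compare} give
$$\int_M\chi_j^2|v|^p\,d\mu=\int_{B_j}(\chi_jv)^2\,|v|^{p-2}\,d\mu
\leq\|\chi_jv\|_p^2\;C_r(v)^{2/k}
\leq\frac{\theta}{\Lambda}\,Q(\chi_jv)\,C_r(v)^{2/k}.$$
Now sum over $j$. The left hand sides add up to $\int_M|v|^p\,d\mu$. On the right,
since $\sum\chi_j\nabla\chi_j=0$ and $\int_Mv^2\,d\mu\leq2Q(v)$, we have
$$\sum_jQ(\chi_jv)=Q(v)+\ve^2\int_Mv^2\sum_j|\nabla\chi_j|^2\,d\mu\leq\theta\,Q(v)$$
as soon as $2\ve^2\max_M\sum_j|\nabla\chi_j|^2\leq\theta-1$.
\end{proof}

\begin{Corollary}\label{conc}
Fix $\theta>1$ and $r>0$. If $\ve$ is small enough, then
$\inf R_\ve\geq\theta^{-2}\Lambda$, and for each $u\in\Sigma$ there is $x\in M$
with
\begin{equation}\label{mass}
\int_{B(x,r)}(u^+)^p\,d\mu>\theta^{-2k}.
\end{equation}
\end{Corollary}

\begin{proof}
If $\|v\|_p=1$ then $C_r(v)\leq1$, and the first claim follows. For the second
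take $v=u^+$. As $Q(u^+)\leq Q(u)<\theta^2\Lambda$, the proposition gives
$1<\theta^4\,C_r(u^+)^{2/k}$.
\end{proof}

\section{The map ${\bf i}:M\to\Sigma$}

\begin{Proposition}\label{incl}
Fix $\theta>1$ and $r>0$. If $\ve$ is small enough, there is a continuous map
${\bf i}:M\to\Sigma$ such that ${\bf i}(x)$ is nonnegative and supported in
$B(x,r)$ for every $x$.
\end{Proposition}

\begin{proof}
Again we may assume that $r,\ve\leq r_\theta$. Take $w$ from Lemma \ref{radial}.
For small $\ve$ it is supported in $B(0,r/\ve)$, and we set
${\bf i}(x)=w_x/\|w_x\|_p\in S$. By Lemma \ref{compare},
$$Q({\bf i}(x))=R_\ve(w_x)\leq\theta R(w)<\theta^2\Lambda .$$
Since $w$ is radial, $w_x$ does not depend on the identification of $T_xM$ with
$\re^n$. Using local orthonormal frames we see that $(x,y)\mapsto w_x(y)$ is
smooth on $M\times M$, so ${\bf i}$ is continuous.
\end{proof}

\section{The center of mass and the proof of Theorem \ref{maps}}

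We use the Euclidean center of mass, as in \cite{BBM}. Embed $M$ smoothly in some
$\re^q$; the embedding need not be isometric. By the tubular neighborhood theorem
there are $\rho>0$ and a continuous retraction $\pi$ of
$T=\{z\in\re^q:{\rm dist}(z,M)<\rho\}$ onto $M$. Let $D$ be the diameter of $M$ in
$\re^q$. Fix $r>0$ such that $|y-x|\leq\rho/2$ whenever $y\in B(x,r)$. Let
$\theta>1$ be any number with $(1-\theta^{-2k})D<\rho/2$, and let $\ve$ be so
small that Corollary \ref{conc} and Proposition \ref{incl} apply. They give the
bound on $\inf R_\ve$ and the map ${\bf i}$.

For $u\in S$ the measure $(u^+)^p\,d\mu$ has total mass one, and its center of
mass
$$b(u)=\int_My\,(u^+(y))^p\,d\mu(y)\in\re^q$$
depends continuously on $u$. If $u$ and $x$ satisfy \eqref{mass}, then splitting
the integral between $B(x,r)$ and its complement we get
\begin{equation}\label{close}
|b(u)-x|\leq\int_M|y-x|\,(u^+(y))^p\,d\mu(y)
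\leq\frac\rho2+(1-\theta^{-2k})D<\rho .
\end{equation}
By Corollary \ref{conc} this shows that $b(\Sigma)\subset T$, so
${\bf c}=\pi\circ b:\Sigma\to M$ is defined and continuous.

Since ${\bf i}(x)$ is supported in $B(x,r)$, the estimate \eqref{close} holds for
$u={\bf i}(x)$ and this same point $x$. So the segment from $x$ to
$b({\bf i}(x))$ lies in $T$, and
$$(x,t)\mapsto\pi\big((1-t)x+t\,b({\bf i}(x))\big)$$
is a homotopy from the identity of $M$ to ${\bf c}\circ{\bf i}$. This proves
Theorem \ref{maps}, and with it Theorems \ref{second} and \ref{main}. \qed

\end{document}
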